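\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Xd}{X^{\mathrm{div}}}

\title[Special degenerations and balanced metrics]{Special degenerations and the existence of anti-canonically balanced metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Saito and Takahashi showed that a Fano manifold with an anti-canonically $k$-balanced metric is F-polystable at level $k$. We prove the converse for all $k$ divisible by an integer depending only on the dimension, and we give a counterexample to it at each level $k$. At every level, existence is characterized by special test configurations. At large levels, it is equivalent to K-semistability together with a condition on the degenerations with vanishing Donaldson-Futaki invariant. We also construct a Fano manifold which has anti-canonically balanced metrics at all large levels but no K\"ahler-Einstein metric.
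\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the existence problem for anti-canonically balanced metrics, which Donaldson \cite{D09} proposed as finite dimensional substitutes for K\"ahler-Einstein metrics.

Let $X$ be a Fano manifold of dimension $n$, and write $R_m:=H^0(X,-mK_X)$ and $N_m:=\dim R_m$. Whenever we speak of the level $k$, we assume that $-kK_X$ is very ample. Denote by $\cB_k$ the space of Hermitian inner products on $R_k$. An element $H\in\cB_k$ with orthonormal basis $(s_\alpha)$ determines the fiber metric
\begin{align*}
\phi=FS_k(H):=\frac1k\log\Big(\frac1{N_k}\sum_\alpha|s_\alpha|^2\Big)
\end{align*}
on $-K_X$, and hence the probability measure $e^{-\phi}/\int_Xe^{-\phi}$. One calls $H$ \emph{anti-canonically $k$-balanced} if it equals the $L^2$-product defined by $k\phi$ and this measure.

On a K\"ahler-Einstein manifold such metrics exist for large $k$ if the automorphism group is discrete \cite{BBGZ13}, or more generally if the higher Futaki invariants vanish \cite{BW14}. Saito-Takahashi \cite{ST19} attached to a test configuration of exponent $k$ the quantized Futaki invariant
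\begin{align*}
Fut_k(\cX,\cL):=kN_k\big(DF(\cX,\cL)+Chow_k(\cX,\cL)\big),
\end{align*}
and used it to define F-stability. They proved that an anti-canonically $k$-balanced metric forces F-polystability at level $k$.

Two later results go in the opposite direction. Rubinstein-Tian-Zhang \cite{RTZ21} showed that the Fujita-Odaka invariant $\delta_k$ is a threshold for existence: $\delta_k>1$ is sufficient and $\delta_k\ge1$ is necessary. Hashimoto \cite{H23} obtained a necessary and sufficient condition by replacing $DF$ with the Ding invariant in the formula above. He also calls the resulting notion F-stability. Since the Ding invariant is at most $DF$, his hypothesis is a priori stronger than the one in \cite{ST19}. In this paper F-stability always has its original meaning, with $DF$.

Our first result reduces Hashimoto's criterion to special test configurations, as Li-Xu \cite{LX14} did for K-stability. For a special test configuration $\cX$, let $Fut_k(\cX)$ be minus the total weight on $H^0(\cX_0,-kK_{\cX_0})$. This is the invariant of Berman-Witt Nystr\"om \cite{BW14}, but we do not require $-kK_\cX$ to be Cartier.

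\begin{theorem}\label{special}
A Fano manifold $X$ admits an anti-canonically $k$-balanced metric if and only if every special test configuration $\cX$ for $X$ satisfies
\begin{align}\label{star}
Fut_k(\cX)\ge0,\ \text{with equality exactly when $\cX$ is a product.}
\end{align}
\end{theorem}

The special test configurations which matter need not have exponent $k$, so F-stability at level $k$ may miss them. We show that their central fibers are bounded independently of $k$. This gives the converse of the theorem of Saito-Takahashi.

\begin{theorem}\label{converse}
For each $n$ there is a positive integer $k_0=k_0(n)$ with the following property. If $k$ is a multiple of $k_0$, then an $n$-dimensional Fano manifold admits an anti-canonically $k$-balanced metric if and only if it is F-polystable at level $k$.
\end{theorem}

There is no level at which the converse holds for all Fano manifolds. In particular, $k_0$ cannot be chosen independently of $n$.

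\begin{theorem}\label{counter}
For every $d\ge2$ there is a K-unstable Fano manifold $X$, with $-K_X$ very ample, which is F-stable at all levels $k<d$ and admits no anti-canonically balanced metric at any level.
\end{theorem}

We then compare the existence problem with K-stability. Here no divisibility is needed.

\begin{theorem}\label{large}
The integer $k_0(n)$ can be chosen so that, for every $n$-dimensional Fano manifold $X$ and every $k\ge k_0$, the following are equivalent.
\begin{enumerate}
\item $X$ admits an anti-canonically $k$-balanced metric.
\item $X$ is K-semistable, and \eqref{star} holds for the special test configurations with $DF(\cX)=0$.
\end{enumerate}
Moreover, for $k\ge k_0$ their validity depends only on $X$ and on $k$ modulo $k_0$.
\end{theorem}

Thus F-polystability at the single level $k_0$ gives balanced metrics at all multiples of $k_0$. K-semistability in Theorem \ref{large} cannot be strengthened to K-polystability:

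\begin{theorem}\label{noKE}
There is a Fano manifold which admits anti-canonically $k$-balanced metrics for all large $k$, but no K\"ahler-Einstein metric. In particular, asymptotic F-polystability does not imply K-polystability.
\end{theorem}

We do not know whether the condition $k_0\mid k$ in Theorem \ref{converse} can be weakened to $k\ge k_0$.

Several of our methods are borrowed. The passage to Koll\'ar components of the cone over $X$ comes from \cite{LX20,LWX21}. Divisors computing $\delta_k$, and degenerations of the associated log canonical pairs, were used to study $\delta=\lim\delta_k$ in \cite{BLZ22,BLX22}. For related estimates on the convergence of $\delta_k$, see \cite{BL22,JRT24,P25}. The examples are analyzed by the adjunction method of Abban-Zhuang \cite{AZ22}.

\section{Preliminaries}
\subsection{Test configurations and valuations}
As in \cite{ST19}, in a test configuration $(\cX,\cL)\to\C$ \emph{of exponent $k$} the line bundle $\cL$ is relatively very ample and extends $-kK_X$. Let $t$ be the coordinate on $\C$, and let $w_{km}$ be the total weight on $H^0(\cX,m\cL)/tH^0(\cX,m\cL)$. For large $m$, expand
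\[
N_{km}=a_0(km)^n+a_1(km)^{n-1}+\cdots,\qquad w_{km}=b_0(km)^{n+1}+b_1(km)^n+\cdots.
\]
Then
\begin{align*}
DF:=2\frac{a_1b_0-a_0b_1}{a_0^2},\qquad Chow_k:=\frac{b_0}{a_0}-\frac{w_k}{kN_k}.
\end{align*}
We say that $X$ is \emph{F-polystable} (resp.\ \emph{F-stable}) \emph{at level $k$} if $Fut_k\ge0$ for all test configurations of exponent $k$, with equality exactly for the product (resp.\ trivial) ones.

A test configuration $\cX$ is \emph{special} if it is polarized by the $\Q$-Cartier divisor $-K_\cX$ and $\cX_0$ is normal and klt. It is a product if and only if $\cX_0\cong X$. When $-kK_\cX$ is relatively very ample, the two definitions of $Fut_k$ in the introduction agree \cite[Section 3]{ST19}.

We refer to \cite{BHJ17,Fuj19,BJ20,Xu25} for the following facts. Let $\Xd$ be the set of valuations $c\cdot\ord_E$, where $E$ is a prime divisor over $X$ and $c\in\Q_{\ge0}$. Let $A(v)$ be the log discrepancy. A \emph{filtration} of $R_m$ is a function $\chi\colon R_m\setminus\{0\}\to\Q$ for which there is a basis $(s_\alpha)$, called \emph{adapted}, with
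\[
\chi\Big(\sum c_\alpha s_\alpha\Big)=\min\{\chi(s_\alpha):c_\alpha\ne0\}.
\]
Any two filtrations have a common adapted basis. Put $\overline\chi:=\frac1{mN_m}\sum\chi(s_\alpha)$. A valuation $v$ restricts to a filtration $\chi_v$ of $R_m$, and we set $S_m(v):=\overline{\chi_v}$ and $S(v):=\lim S_m(v)$.

The \emph{basis divisor} $\Delta=\frac1{mN_m}\sum\dv(s_\alpha)$ of any basis satisfies $v(\Delta)\le S_m(v)$, with equality if the basis is adapted to $v$. The infimum
\[
\delta_k:=\inf A/S_k
\]
over the nontrivial valuations is attained; see \cite{FO18,RTZ21}. The limit $\delta=\lim\delta_k$ exists, and $X$ is K-semistable if and only if $\delta\ge1$.

For a special test configuration $\cX$, restricting $\ord_{\cX_0}$ to $\C(X)$ gives a valuation $v=v_\cX\in\Xd$. By the Kawamata-Viehweg vanishing theorem, $H^0(\cX_0,-mK_{\cX_0})=\gr_vR_m$ for all $m\ge0$. The class of $s\in R_m$ has weight $v(s)-mA(v)$. Hence
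\begin{align}\label{Futv}
Fut_k(\cX)=kN_k\big(A(v)-S_k(v)\big),\qquad DF(\cX)=A(v)-S(v).
\end{align}
We call the positive rational multiples of such valuations \emph{special}, and \emph{of product type} if $\cX$ is a product. The trivial valuation is included.

\subsection{The quantized Ding functional}
The anti-canonically $k$-balanced metrics are the critical points of
\begin{align*}
D^{(k)}(H):=\frac1{kN_k}\log\det H-\log\int_Xe^{-FS_k(H)},
\end{align*}
which is convex along the geodesics of $\cB_k$ \cite{BBGZ13}. For a filtration $\chi$ of $R_k$ and $v\in\Xd$, put
\begin{gather*}
\varphi_\chi(v):=\frac1k\max_{s\ne0}\big(\chi(s)-v(s)\big),\qquad
L(\chi):=\inf_{v\in\Xd}\big(A(v)+\varphi_\chi(v)\big),\\
\bD_k(\chi):=L(\chi)-\overline\chi.
\end{gather*}
The maximum is attained on any basis adapted to $\chi$. By definition $\chi\le\chi_v+k\varphi_\chi(v)$, and so
\begin{align}\label{mean}
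\overline\chi\le S_k(v)+\varphi_\chi(v),
\end{align}
with equality only if $\chi-\chi_v$ is constant.

Suppose that $\Lambda$ is $H$-Hermitian with rational eigenvalues, and let $\chi$ be the filtration by these eigenvalues. The slope at infinity of $D^{(k)}$ along $e^{-\tau\Lambda}H$ is $\bD_k(\chi)$ \cite{B16,ST19,H23}. For integral $\chi$, this number is the sum of the Ding invariant and the Chow weight of the test configuration generated by $\chi$.

Call $\chi$ a \emph{product filtration} if $\chi-\chi_v$ is constant for some $v$ of product type. Hashimoto's theorem then reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{H23}}]\label{Hash}
$X$ admits an anti-canonically $k$-balanced metric if and only if $\bD_k(\chi)\ge0$ for every filtration $\chi$ of $R_k$, with equality exactly for the product filtrations.
\end{theorem}

If the Chow weight is computed from all sections of $\cL$, then $\chi$ is replaced by a possibly larger filtration with the same $\varphi_\chi$. This does not change the criterion.

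\section{Special test configurations and balanced metrics}
This section contains the proof of Theorem \ref{special}. The main step is to compute $L(\chi)$ by a special valuation.

\begin{proposition}\label{Kollar}
For every filtration $\chi$ of $R_k$ there is a special valuation $v$ with $L(\chi)=A(v)+\varphi_\chi(v)$.
\end{proposition}
\begin{proof}
After scaling and translating $\chi$, we may assume that its values $\chi_\alpha$ on an adapted basis $(s_\alpha)$ are positive integers. Then $\varphi_\chi>0$, because $R_k$ has no base points. Let $R=\bigoplus_m R_m$, and let $o$ be the vertex of the klt cone $C=\operatorname{Spec}R$. Take a common multiple $b$ of the $\chi_\alpha$, and let $\mathfrak a\subset R$ be the ideal generated by the elements $s_\alpha^{b/\chi_\alpha}$. It is homogeneous and $\mathfrak m_o$-primary.

The $\C^*$-invariant divisorial valuations centered at $o$, with their positive rational multiples, are the valuations
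\[
u\Big(\sum_m f_m\Big)=\min_m\big(v(f_m)+m\tau\big),\qquad f_m\in R_m,
\]
where $v\in\Xd$ and $\tau\in\Q_{>0}$. Their log discrepancy is $A(v)+\tau$. The inequality $u(\mathfrak a)\ge b$ says that $v(s_\alpha)+k\tau\ge\chi_\alpha$ for all $\alpha$, that is, $\tau\ge\varphi_\chi(v)$. Every divisor computing $\lct(\mathfrak a)$ is monomial on an equivariant log resolution, and is therefore invariant. Hence $b\cdot\lct(\mathfrak a)=L(\chi)$.

Some Koll\'ar component over $o$ computes $\lct(\mathfrak a)$: apply \cite[Proposition 2.10]{LX20} to a dlt modification of $(C,\mathfrak a^{\lct(\mathfrak a)})$. Let $u$ be its valuation, scaled so that $u(\mathfrak a)=b$. The corresponding $v$ satisfies $L(\chi)=A(v)+\varphi_\chi(v)$.

It remains to see that $v$ is special. The ring $\gr_vR=\gr_uR$ is finitely generated and has klt spectrum \cite[Section 2.4]{LX20}. The Rees algebra of an integer-valued multiple of $v$ therefore defines a normal test configuration $\cX$ with $\cX_0=\operatorname{Proj}\gr_vR$. Locally $\cX_0$ is a finite quotient of a klt variety, so it is normal and of klt type. Since $\cX_0$ is an irreducible principal divisor, $-K_\cX$ is $\Q$-linearly equivalent to the polarization. Thus $K_{\cX_0}$ is $\Q$-Cartier and $\cX_0$ is klt.
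\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
Since $\varphi_{\chi_v}(v)=0$, every $v\in\Xd$ satisfies
\begin{align}\label{upper}
\bD_k(\chi_v)\le A(v)-S_k(v).
\end{align}

Assume \eqref{star} for all special test configurations. Given $\chi$, choose $v$ as in Proposition \ref{Kollar}. By \eqref{mean} and \eqref{Futv},
\begin{align*}
\bD_k(\chi)\ge A(v)-S_k(v)\ge0.
\end{align*}
If $\bD_k(\chi)=0$, then $\chi-\chi_v$ is constant and $v$ is of product type. In turn, $\bD_k$ vanishes on product filtrations by \eqref{upper}. So Theorem \ref{Hash} provides a balanced metric.

Now assume that a balanced metric exists. By Theorem \ref{Hash} and \eqref{upper}, $Fut_k\ge0$ on special test configurations. It vanishes on products, because inverting the $\C^*$-action changes its sign.

Let $v$ be special with $A(v)=S_k(v)$. Then $\bD_k(\chi_v)=0$, so $\chi_v-\chi_{v'}$ is constant for some $v'$ of product type. Both filtrations have minimum $0$. Hence $\chi_v=\chi_{v'}$, and
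\[
A(v)=S_k(v)=S_k(v')=A(v').
\]
After scaling, $v'=v_{\cX'}$ for a product configuration $\cX'$. The line bundle $-kK_{\cX'}$ is generated by the sections $t^{kA(v')-v'(s)}s$ with $s\in R_k\setminus\{0\}$. It follows that the $\C^*$-invariant extension of $v$ with value $1$ on $t$ has log discrepancy
\begin{align*}
A(v)+\varphi_{\chi_{v'}}(v)-A(v')=0
\end{align*}
with respect to $(\cX',\cX'_0)$. This pair is plt, so the extension is $\ord_{\cX_0'}$ and $v=v'$.
\end{proof}

\section{Boundedness of central fibers and F-stability}
Here we bound the central fibers of the special test configurations computing $\delta_k$, and deduce Theorem \ref{converse}.

\begin{lemma}\label{minimizer}
If $\delta_k\le1$, then $\delta_k$ is computed by $v_\cX$ for some nontrivial special test configuration $\cX$. If $X$ has no anti-canonically $k$-balanced metric, then $\delta_k\le1$, and such an $\cX$ can be chosen to violate \eqref{star}.
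\end{lemma}
\begin{proof}
Let $v_0$ compute $\delta_k\le1$. Apply Proposition \ref{Kollar} to $\chi=\chi_{v_0}$, and write $\varphi=\varphi_\chi(v)\ge0$. Then
\[
A(v)+\varphi\le A(v_0),\qquad S_k(v)+\varphi\ge S_k(v_0),
\]
and so $A(v)-\delta_kS_k(v)\le-(1-\delta_k)\varphi\le0$. If $v$ were trivial, we would have $\varphi=\max\chi/k>S_k(v_0)\ge A(v_0)$, which is impossible. This proves the first assertion.

Suppose that there is no balanced metric. If $\delta_k<1$, the configuration just found has $Fut_k<0$. If $\delta_k\ge1$, then $Fut_k\ge0$ on special test configurations, and hence $Fut_k=0$ on products. Theorem \ref{special} then gives a non-product $\cX$ with $Fut_k(\cX)=0$, and $v_\cX$ computes $\delta_k=1$.
\end{proof}

\begin{lemma}\label{lc}
Let $\cX$ be a special test configuration such that $v=v_\cX$ computes $\delta_k\le1$. Let $\Delta_0$ be the basis divisor of a basis of $H^0(\cX_0,-kK_{\cX_0})$ consisting of weight vectors. Then $(\cX_0,\delta_k\Delta_0)$ is lc.
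\end{lemma}
\begin{proof}
Lift the basis to a basis of $R_k$ adapted to $v$, with basis divisor $\Delta$. The pair $(X,\delta_k\Delta)$ is lc and has $v$ as an lc place. The same holds for $\Gamma=\delta_k\Delta+(1-\delta_k)G$, where $G\sim_\Q-K_X$ is general. Let $\Gamma_\cX$ be the closure of $\Gamma\times\C^*$ in $\cX$.

The divisors
\[
K_\cX+\Gamma_\cX+\cX_0\qquad\text{and}\qquad K_{X\times\C}+\Gamma\times\C+X\times\{0\}
\]
are $\Q$-linearly trivial. Their pullbacks to a common model therefore differ by a multiple of the central fiber. The multiple is zero, because $\ord_{\cX_0}$ has log discrepancy zero for both pairs. Hence $(\cX,\Gamma_\cX+\cX_0)$ is lc. We conclude by adjunction, since $\Gamma_\cX|_{\cX_0}\ge\delta_k\Delta_0$.
\end{proof}

\begin{proposition}\label{bounded}
There are $k_1$ and $\epsilon\in(0,1]$, depending only on $n$, such that in the situation of Lemma \ref{lc} the variety $Y=\cX_0$ is $\epsilon$-lc whenever $k\ge k_1$.
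\end{proposition}
\begin{proof}
We may assume $n\ge2$. Fano manifolds of dimension $n$ are bounded \cite{KMM92}. So there are finitely many possibilities for the polynomial $N_m$. There is also $\alpha_0=\alpha_0(n)>0$ such that $(X,\alpha_0D)$ is lc for all effective $D\sim_\Q-K_X$. In particular $\delta_k\ge\alpha_0$.

Put $c=\alpha_0/(n+2)$. Choose $r=r(n)$ so large that $l:=\lceil2(n-1)r/c\rceil$ satisfies
\begin{align}\label{jets}
N_r>\binom{l+n-2}{n-1}.
\end{align}
This is possible because the two sides grow like $r^n$ and $r^{n-1}$. Next choose $k_1$ so that
\begin{align}\label{sum}
\frac r{kN_k}\sum_{1\le j\le k/r}N_{k-jr}\ge\frac1{n+2}\qquad(k\ge k_1).
\end{align}
This is possible because the left side tends to $1/(n+1)$.

Let $s\in H^0(Y,-rK_Y)$ be a nonzero weight vector. The subspaces
\[
s^jH^0(Y,-(k-jr)K_Y)\subset H^0(Y,-kK_Y)
\]
are nested, invariant and of dimension $N_{k-jr}$. Apply Lemma \ref{lc} to a basis of weight vectors adapted to them. By \eqref{sum}, the pair $(Y,\frac cr\dv s)$ is lc. Every nonzero section degenerates under $\C^*$ to a weight vector. By semicontinuity, the same conclusion holds for all nonzero $s\in H^0(Y,-rK_Y)$.

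Let $E$ be a prime divisor on a resolution $\pi\colon Y'\to Y$. Choose coordinates $z_1,\dots,z_n$ at a general point of $E$, with $E=\{z_1=0\}$. Regard sections of $-rK_Y$ as sections of the line bundle $\lfloor\pi^*(-rK_Y)\rfloor$. By \eqref{jets}, some nonzero $s$ lies locally in the ideal $(z_1)+(z_2,\dots,z_n)^l$.

The monomial valuation with weights $(l,1,\dots,1)$ has value at least $l$ on $\dv s$, and it has log discrepancy $lA_Y(E)+n-1$ on $Y$. Therefore
\begin{align*}
A_Y(E)\ge\frac cr-\frac{n-1}l\ge\frac c{2r}.
\end{align*}
So we can take $\epsilon=\min\{1,c/2r\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
By Birkar's theorem \cite{Bir21}, the $\epsilon$-lc Fano varieties $Y$ of dimension $n$ form a bounded family. Fix $r_0=r_0(n)$ such that $-r_0K_Y$ is very ample for all of them. Let $k_0\ge k_1$ be a multiple of $r_0$, and let $k$ be a multiple of $k_0$.

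One implication is \cite[Theorem 1.2]{ST19}. For the other, suppose that $X$ has no anti-canonically $k$-balanced metric. Lemma \ref{minimizer} and Proposition \ref{bounded} give a special test configuration $\cX$ which violates \eqref{star} and has an $\epsilon$-lc central fiber.

The sheaf $\cO_\cX(-kK_\cX)$ is Cohen-Macaulay, since $\cX$ is klt. It therefore restricts to the very ample line bundle $\cO_{\cX_0}(-kK_{\cX_0})$. So it is invertible, and it is relatively very ample by vanishing and base change. Thus $(\cX,-kK_\cX)$ has exponent $k$, and $X$ is not F-polystable at level $k$.
\end{proof}

\section{Balanced metrics and K-semistability}
Our goal in this section is Theorem \ref{large}. We keep $k_1$, $\epsilon$ and $r_0$ from the previous section, and call a special test configuration \emph{bounded} if its central fiber is $\epsilon$-lc. We first describe all of these by finitely many numerical data.

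A bounded configuration is given by an embedding $X\subset\PP^N$ by $|-r_0K_X|$ and a one-parameter subgroup $\lambda$ of the diagonal torus of $PGL_{N+1}$. Only finitely many Hilbert schemes occur. For each of them, the differences of the weights of a Pl\"ucker embedding cut the cocharacter space into finitely many rational cones.

The flat limit $Y$ of $X$ under $\lambda$ depends only on the embedding and on the cone $\sigma$ containing $\lambda$ in its relative interior. It is preserved by the subtorus $T$ spanned by $\sigma$. Thus all lattice points in the relative interior of $\sigma$ give bounded special test configurations with central fiber $Y$. Either all of them are products or none is.

The pairs $(Y,T)$ vary in a bounded family. After a finite stratification of this family, the graded $T$-module $\bigoplus_mH^0(Y,-mK_Y)$, with its canonical linearization, is constant on each stratum. So $\sigma$ and this module belong to a finite list depending only on $n$.

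For a member of the list with $T$ nontrivial, let $P$ be the moment polytope. Let $mN_m\beta_m$ be the sum of the weights in degree $m$. This sum is a quasi-polynomial for large $m$, so $\beta_m=\beta+O(1/m)$, where $\beta$ is the barycenter of the Duistermaat-Heckman measure. For a real cocharacter $\lambda\ne0$, set
\begin{gather*}
A(\lambda)=-\min_P\langle\,\cdot\,,\lambda\rangle,\\
S_m(\lambda)=A(\lambda)+\langle\beta_m,\lambda\rangle,\qquad S(\lambda)=A(\lambda)+\langle\beta,\lambda\rangle.
\end{gather*}
For integral $\lambda$, these are the invariants of the valuation which $\lambda$ defines on $Y$. If $\lambda$ also lies in the relative interior of $\sigma$, they are the invariants of the corresponding valuation on $X$ as well.

The torus acts faithfully, so $A$ and $S$ are positive. Put $\theta_m=\min A/S_m$ and $\theta=\min A/S$. Since the list is finite, after enlarging $k_1$ there are $C,\eta>0$ depending only on $n$ such that
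\begin{align}\label{gap}
\Big|\frac A{S_m}-\frac AS\Big|\le\frac Cm\quad(m\ge k_1),\qquad\text{and}\qquad\theta\le1-\eta\ \text{ if }\beta\ne0.
\end{align}
If $\beta=0$, then $\theta=1$.

Suppose that $k\ge k_1$ and that $v_\cX$ computes $\delta_k\le1$. Then $\cX$ is bounded. Lemma \ref{lc}, applied to a basis of $T$-weight vectors, gives $A(\lambda)\ge\delta_kS_k(\lambda)$ for all $\lambda$. Equality holds for the cocharacter defining $\cX$. Hence
\begin{align}\label{theta}
\delta_k=\theta_k.
\end{align}

\begin{proof}[Proof of Theorem \ref{large}]
Enlarge $k_0$, keeping it a multiple of $r_0$, so that $k_0\ge k_1$ and $k_0>3C/\eta$. Let $k\ge k_0$.

Assume (1), so that $\delta_k\ge1$ and \eqref{star} always holds. Suppose that $X$ is K-unstable. Choose $l\ge k$ so large that $\delta_l+C/l<1$, and let $v=v_\cX$ compute $\delta_l$ as in Lemma \ref{minimizer}. Its numerical data satisfy $\theta\le\theta_l+C/l<1$ by \eqref{theta}. Hence $\theta\le1-\eta$, and
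\begin{align*}
\frac{A(v)}{S_k(v)}\le\theta_l+\frac Cl+\frac Ck\le1-\eta+\frac{3C}k<1.
\end{align*}
This contradiction proves (2).

Now let $X$ be K-semistable, and suppose that (1) fails. Take $\cX$ violating \eqref{star} as in Lemma \ref{minimizer}, and put $v=v_\cX$. By \eqref{gap} and \eqref{theta},
\begin{align*}
\theta\ge\frac{A(v)}{S_k(v)}-\frac Ck\ge\frac{A(v)}{S(v)}-\frac{2C}k>1-\eta.
\end{align*}
Thus $\beta=0$, so $DF(\cX)=0$ and (2) fails.

It remains to prove the periodicity. By Theorem \ref{special}, Lemma \ref{minimizer} and Proposition \ref{bounded}, condition (1) holds if and only if \eqref{star} holds for all bounded configurations. On each cone $\sigma$, the invariant $Fut_k$ is the linear form $-kN_k\langle\beta_k,\cdot\,\rangle$. Fix finitely many integral generators of $\sigma$.

If $Y\cong X$, condition \eqref{star} on the relative interior of $\sigma$ says that the form vanishes on all the generators. Otherwise it says that the form is nonnegative on all of them and positive on at least one. So (1) is decided by the signs at $k$ of finitely many quasi-polynomials, taken from a list depending only on $n$. Replace $k_0$ by a multiple which is a common period of these and beyond which their signs are constant on each residue class. This completes the proof.
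\end{proof}

\section{F-stable manifolds without balanced metrics}\label{sec:counter}
We now prove Theorem \ref{counter}. The plan is to arrange that $\delta_k=1$ is computed by a single divisor, whose degeneration does not have exponent $k$.

Let $Y=Y_0\supset Y_1\supset\dots\supset Y_n=\{p\}$ be a full flag of subvarieties which are smooth at $p$. Its lexicographic valuation $\nu=(\nu_1,\dots,\nu_n)$ is obtained by taking the order along $Y_1$, dividing by that power of a local equation, restricting to $Y_1$, and continuing. On an $N$-dimensional space of sections, $\nu$ takes exactly $N$ values. A basis adapted to $\nu$ takes each of them once.

\begin{lemma}\label{flag}
Let $\Delta$ be an effective $\Q$-divisor on $Y$.
\begin{enumerate}
\item If $\nu_i(\Delta)\le1$ for all $i$, then $(Y,\Delta)$ is lc near $p$.
\item If moreover $\nu_i(\Delta)<1$ for $i\ge2$, then $Y_1$ is the only possible lc place near $p$.
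\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Delta=\nu_1(\Delta)Y_1+\Delta'$. In case (2), $(Y_1,\Delta'|_{Y_1})$ is klt near $p$ by induction. So $(Y,Y_1+\Delta')$ is plt near $p$ by inversion of adjunction. This proves (2), and shows that $(Y,\Delta)$ is klt near $p$ if also $\nu_1(\Delta)<1$. For (1), apply this to $(1-\varepsilon)\Delta$.
\end{proof}

Fix $d\ge2$, let $e$ be large, and put $n=d(e+1)$. Let $P_l$ be the space of forms of degree $l$ in $x_0,\dots,x_n$. Choose general $g\in P_{de}$ and $f\in P_{2d}$. With $z$ of weight $d$, define
\begin{gather*}
F=\{z^e=g\}\subset\PP(1^{n+1},d),\\
Q=\{z=0\}\subset F,\qquad Z=\{z=f=0\}\subset F.
\end{gather*}
These varieties are smooth, $-K_F=\cO(2d+1)$, and $Q$ is the hypersurface $\{g=0\}\subset\PP^n$.

The second fundamental form of $Q$ is nonzero at every point. Indeed, its vanishing at a given point imposes $\binom n2>\dim Q$ conditions on $g$.

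Let $X$ be the blow-up of $F$ along $Z$. Let $\widetilde Q\cong Q$ be the strict transform of $Q$, and put $v_0=\ord_{\widetilde Q}$. Then $R_m$ is the space of sections of $\cO_F((2d+1)m)$ vanishing to order $m$ along $Z$.

\begin{lemma}\label{weights}
The line bundle $-K_X$ is very ample. With $h(l)=h^0(Q,\cO(l))$, we have
\begin{align}\label{tail}
mN_m\big(A(v_0)-S_m(v_0)\big)=-\sum_{m<i\le m+m/d}i\,h\big(m(d+1)-id\big).
\end{align}
The largest value of $v_0$ on $R_m$ is $\lfloor(2d+1)m/d\rfloor$.
\end{lemma}
\begin{proof}
The space $R_1$ contains $fP_1$ and $zH^0(F,\cO(d+1))$, and $\cO_F(d+1)$ is very ample. The sections in $fP_1$ embed $\widetilde Q$. Those of the second kind vanish simultaneously only on $\widetilde Q$, and to first order there. Off $\widetilde Q$ they recover the map to $F$, and then $fP_1$ recovers the fiber coordinate $f/z$. Hence $R_1$ embeds $X$.

On $\widetilde Q$ we have $-K_X=\cO(1)$ and $\cO(\widetilde Q)=\cO(-d)$. For $0\le j\le m$, the piece $\gr^j_{v_0}R_m$ therefore embeds in $H^0(Q,\cO(m+jd))$. The sections $z^jf^{m-j}P_{m+jd}$ show that this embedding is onto. For $j\ge m$, restriction to $Q\subset F$ and the sections $z^jP_{(2d+1)m-jd}$ identify the piece with $H^0(Q,\cO((2d+1)m-jd))$. In both cases
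\begin{align}\label{pieces}
\dim\gr^j_{v_0}R_m=h\big(m(d+1)-|j-m|d\big).
\end{align}
In $\sum_j(m-j)\dim\gr^j_{v_0}R_m$, the terms $j$ and $2m-j$ cancel for $0\le j\le 2m$. The remaining terms give \eqref{tail}.
\end{proof}

Thus $A(v_0)=S_k(v_0)$ for $k<d$, and $A(v_0)<S_k(v_0)$ for $k\ge d$. The right side of \eqref{tail} has order $m^{n+1}$, so $A(v_0)<S(v_0)$ and $X$ is K-unstable.

\begin{proposition}\label{unique}
If $e$ is large enough, then for all $k<d$ we have $A(v)>S_k(v)$ unless $v$ is a multiple of $v_0$.
\end{proposition}
\begin{proof}
All implied constants below depend only on $d$. Let $p\in F$ be a closed point of the center of $v$. We choose a flag at $p$, and coordinates with $x_0(p)\ne0$, as follows.

If $p\notin Q$, then $F\to\PP^n$ is \'etale at $p$. Take general linear forms $x_1,\dots,x_n$ vanishing at $p$, and let the $Y_i$ be cut out by them successively.

If $p\in Q$, take $Y_1=Q$, and cut successively by general linear forms $x_1,\dots,x_{n-2}$ vanishing at $p$. Then $Y_{n-1}$ is a smooth plane curve of degree $de$, and $p$ is not a flex of it. So we can choose $x_{n-1}$ and $x_n$ vanishing on this curve to orders exactly $1$ and $2$ at $p$.

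In both cases the $Y_i$ are smooth and irreducible. Comparing degrees shows that a nonzero section of $\cO_F(l)$ has $\nu_i\le l$ for $i<n$, and $\nu_n\le l\,de$. Thus all entries of $\nu$ on $R_k$ are $O(n)$.

Put $a=k(d+1)$. Since $d\ge2$, formula \eqref{pieces} gives $N_k=(1+O(n^{-2}))\dim P_a$. Consider the monomials $z^kx^\alpha\in R_k$, where $|\alpha|=a$.
\begin{itemize}
\item If $p\notin Q$, they have the distinct values $(\alpha_1,\dots,\alpha_n)$.
\item If $p\in Q$, those with $\alpha_{n-1}+\alpha_n\le1$ have the distinct values $(k,\alpha_1,\dots,\alpha_{n-2},\alpha_{n-1}+2\alpha_n)$. The other monomials number at most $3\dim P_{a-2}=O(n^{-2})N_k$.
\end{itemize}
So these monomials account for all but a fraction $O(n^{-2})$ of the values of $\nu$ on $R_k$. The mean of each $\alpha_i$ over all monomials is $a/(n+1)$.

Choose a basis of $R_k$ adapted to both $v$ and $\nu$, and let $\Delta$ be its basis divisor on $F$. The preceding count gives
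\[
\nu_i(\Delta)=O(n^{-1})+O(n^{-2})\,O(n)=O(n^{-1}),
\]
with one exception: for $p\in Q$ we have $\nu_1(\Delta)=S_k(v_0)=1$. For large $e$, Lemma \ref{flag} yields $A_F(v)>v(\Delta)$ unless $v$ is a multiple of $v_0$.

Passing from $F$ to $X$ subtracts the value of $v$ on the exceptional divisor from both sides. Hence $A_F(v)-v(\Delta)=A(v)-S_k(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $k<d$. First let $(\cX,\cL)$ be a normal test configuration, where $\cL$ extends $-kK_X$ and is only assumed to be a relatively ample line bundle.

We use the following description from \cite[Sections 5 and 7]{BHJ17}. The components of $\cX_0$ define distinct valuations $v_i\in\Xd$, numbers $c_i$, and masses $m_i>0$ with $\sum m_i=1$. The induced filtration of $R_{km}$ is $\lfloor\min_i(v_i+kmc_i)\rfloor$. The inequality between $DF$ and the non-Archimedean Mabuchi functional reads
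\begin{align*}
DF(\cX,\cL)+\frac{b_0}{a_0}\ge\sum_im_i\big(A(v_i)+c_i\big),
\end{align*}
with equality if and only if $\cX_0$ is reduced. The induced filtration $\chi$ of $R_k$ satisfies $\chi\le\chi_{v_i}+kc_i$ and $\overline\chi=w_k/kN_k$. By Proposition \ref{unique},
\begin{align*}
\frac{Fut_k(\cX,\cL)}{kN_k}\ge\sum_im_i\big(A(v_i)-S_k(v_i)\big)\ge0.
\end{align*}

Suppose that $Fut_k(\cX,\cL)=0$. Then $\cX_0$ is reduced, each $v_i$ is a multiple of $v_0$, and $\chi=\chi_{v_i}+kc_i$ for every $i$. So the $v_i$ coincide, and $\cX_0$ has a single component, with $v_1=cv_0$ for some $c\ge0$.

For all large $m$ the bundle $m\cL$ is globally generated, so the largest weight on $R_{km}$ is proportional to $m$. By Lemma \ref{weights}, this weight is
\[
c\lfloor(2d+1)km/d\rfloor+kmc_1.
\]
Since $d\nmid k$, this forces $c=0$. Hence $\cX$ is trivial.

Next let $(\cX,\cL)$ be any test configuration of exponent $k$. Normalization preserves $b_0$, does not increase $DF$, and can only enlarge $\chi$. So $Fut_k(\cX,\cL)\ge0$. If equality holds, then the normalization is trivial and $\chi$ is constant. Since $\cL$ is relatively very ample, $\cX$ is then trivial. Thus $X$ is F-stable at level $k$.

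We have $\delta_k=1$, so Lemma \ref{minimizer} gives a nontrivial special test configuration with $Fut_k=0$. It is not a product, because products have exponent $k$ and $X$ is F-stable. By Theorem \ref{special}, there is no anti-canonically $k$-balanced metric. For $k\ge d$ there is none either, since $\delta_k<1$.
\end{proof}

\section{Balanced manifolds without K\"ahler-Einstein metrics}
This last section is devoted to Theorem \ref{noKE}. We construct a divisor for which $A-S_k$ is positive for large $k$ but tends to zero. All other valuations are controlled with the help of a finite group.

Let a finite abelian group $G$ act on $X$. Define $S_k^G(v)$ in the same way as $S_k(v)$, but using a basis of $G$-eigenvectors which is adapted to $v$ on each eigenspace.

\begin{lemma}\label{equiv}
If $A\ge(1+\varepsilon)S_k^G$ on $\Xd$ for some $\varepsilon>0$, then $X$ admits an anti-canonically $k$-balanced metric.
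\end{lemma}
\begin{proof}
Let $\chi$ be a $G$-invariant filtration of $R_k$. Put $M=\max\chi/k$ and $\varphi=\varphi_\chi(v)$. Using $\chi\le\chi_v+k\varphi$ on each eigenspace, we get
\[
A(v)\ge(1+\varepsilon)(\overline\chi-\varphi).
\]
Some section has $v(s)\ge k(M-\varphi)$, so also
\[
A(v)\ge\alpha_0(M-\varphi),
\]
where $\alpha_0\in(0,1)$ is as in the proof of Proposition \ref{bounded}. Take the convex combination of these two inequalities in which $\varphi$ has coefficient $-1$. It gives $\bD_k(\chi)\ge c(M-\overline\chi)$, with $c>0$ independent of $\chi$.

For a fixed eigenbasis, the slope of $D^{(k)}$ is Lipschitz in the eigenvalues of the generator. So the same bound holds for real eigenvalues. Thus $D^{(k)}$ has positive slope along every geodesic ray of $G$-invariant metrics of fixed determinant. By convexity it attains a minimum on this complete totally geodesic submanifold.

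The differential at the minimum is $G$-invariant, and it vanishes on all invariant directions, including the scalar one. Hence it is zero.
\end{proof}

\subsection{The construction}
Put
\begin{align*}
I_m:=\int_0^1u\Big(1-\frac u2\Big)^mdu,\qquad\text{so that}\qquad I_8=\frac{1013}{23040},\quad I_6=\frac{247}{3584}.
\end{align*}
In this section $n$ and $a$ denote positive integers with
\begin{align}\label{Pell}
\frac{a^2}{n(n+1)}=I_8.
\end{align}
They exist: with $a=1013b$, this is the Pell equation $(2n+1)^2-4\cdot23040\cdot1013\,b^2=1$, whose coefficient is not a square. Note that $a/n<2/9$.

Let $F\to\PP^n$ be the maximal abelian cover of exponent $2$ branched along $2(n-a)$ general hyperplanes. It is a smooth complete intersection of $n-2a-1$ quadrics. Let $B\to\PP^8$ be the double cover branched along a general hypersurface of degree $14$. Set
\[
Y=F\times B\longrightarrow\overline Y=\PP^n\times\PP^8.
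\]
This is a Galois cover with a finite abelian group $G$. Let $\Theta$ be one half of its branch divisor, so that $K_Y$ is the pullback of $K_{\overline Y}+\Theta$. Writing $\cO(l,l')$ also for line bundles pulled back from $\overline Y$, we have $-K_Y=\cO(a+1,2)$.

Let $z,x_1,\dots,x_n$ be coordinates on $\PP^n$, with $z$ general, and let $y_0,\dots,y_8$ be coordinates on $\PP^8$. Let $f(x,y)$ be a general bilinear form. Put
\[
Q=\{z=0\}\subset F,\qquad\overline Q=\{z=0\}\subset\overline Y.
\]
Let $X$ be the blow-up of $Y$ along the smooth subvariety $\{z=f=0\}$, with exceptional divisor $E$. The group $G$ acts on $X$. The class $\cO(1,1)-E$ is base point free and relatively ample, and $-K_X$ is its sum with $\cO(a,1)$. So $X$ is Fano. Let $v_0$ be the order of vanishing along the strict transform of $Q\times B$.

Powers of the ideal $(z,f)$ are saturated. Hence the eigenspace decomposition of $R_k$ is
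\begin{align}\label{eigen}
R_k=\bigoplus_\eta\vartheta_\eta V_\eta,\qquad V_\eta=\bigoplus_{j\ge0}z^jf^{(k-j)_+}P_{\eta,j}.
\end{align}
Here $\vartheta_\eta$ is a squarefree product of equations of ramification divisors. The space $P_{\eta,j}$ consists of all forms in $(x,y)$ of some bidegree $(l,l')$ with $l\le ak$ and $l'\le2k$.

Let $h_Q(l)=h^0(Q,\cO(l))$ and $h_B(l)=h^0(B,\cO(l))$. Summing over $\eta$, we obtain, for $i\ge0$,
\begin{align}\label{pieces2}
\begin{split}
\dim\gr_{v_0}^{k-i}R_k&=h_Q(ak)\,h_B(2k-i)\qquad(i\le k),\\
\dim\gr_{v_0}^{k+i}R_k&=h_Q(ak-i)\,h_B(2k).
\end{split}
\end{align}

\begin{lemma}\label{sign}
We have $A(v_0)=S(v_0)$, and $A(v_0)>S_k(v_0)$ for all large $k$.
\end{lemma}
\begin{proof}
By \eqref{pieces2},
\[
kN_k\big(A(v_0)-S_k(v_0)\big)=h_Q(ak)h_B(2k)(\Phi_B-\Phi_Q),
\]
where
\begin{align*}
\Phi_B=\sum_{i=0}^ki\,\frac{h_B(2k-i)}{h_B(2k)},\qquad\Phi_Q=\sum_{i=0}^{ak}i\,\frac{h_Q(ak-i)}{h_Q(ak)}.
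\end{align*}
The polynomial $h_B(l)=\binom{l+8}8+\binom{l+1}8$ is proportional to $\xi^8+322\xi^6+\cdots$, where $\xi=l+1$.

The variety $Q$ is an $(n-1)$-dimensional intersection of $\rho=n-2a$ quadrics, and $\cO(1)$ is twice its hyperplane class. By Riemann-Roch, $h_Q(l)$ is proportional to $\xi^{n-1}+\gamma\xi^{n-3}+\cdots$, where $\xi=l+a/2$ and
\begin{align*}
\gamma=\frac{(n-1)(n-2)(3\rho-n)}{96}\le\frac{n(n-1)(n-2)}{48}.
\end{align*}

Put $\kappa=k+\frac12$. For a polynomial $\psi$ with $\psi(0)=0$, the Euler-Maclaurin formula gives
\[
\sum_{i=0}^k\psi(i)=\int_0^\kappa\psi-\frac{\psi'(0)}{12}-\frac{\psi'(\kappa)}{24}+\cdots,
\]
where the omitted terms involve higher derivatives. Apply this to $\Phi_B$. The same computation applies to $\Phi_Q$, where the upper endpoint contributes only to lower order. As $k\to\infty$, we find
\begin{align*}
\Phi_B&=I_8\kappa^2+\frac{322}4(I_6-I_8)-\frac1{12}+\frac7{24\cdot2^8}+O(k^{-1}),\\
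\Phi_Q&=\frac{a^2\kappa^2}{n(n+1)}+\gamma\Big(\frac1{(n-1)(n-2)}-\frac1{n(n+1)}\Big)-\frac1{12}+O(k^{-1}).
\end{align*}
The leading terms agree by \eqref{Pell}. The constant term of $\Phi_B$ exceeds $1$. That of $\Phi_Q$ is at most $\frac{4n-2}{48(n+1)}-\frac1{12}<0$. So $\Phi_B-\Phi_Q$ has a finite positive limit. Both assertions follow, since $N_k$ is comparable to $k\,h_Q(ak)h_B(2k)$.
\end{proof}

\subsection{Existence of balanced metrics}
\begin{proof}[Proof of Theorem \ref{noKE}]
Let $c_k$ be the mean of $(k-j)_+/k$ over a basis compatible with \eqref{eigen}. Averaging over the indices $j\le k$ alone can only increase it. So \eqref{pieces2} gives
\begin{align*}
\limsup_{k\to\infty}c_k\le I_8\Big/\int_0^1\Big(1-\frac u2\Big)^8du<\frac15.
\end{align*}
Fix $k\ge8$ so large that $c_k<1/5$ and $S_k(v_0)<1$. Then choose $\varepsilon>0$ with
\begin{align}\label{eps}
(1+\varepsilon)S_k(v_0)\le1,\qquad\frac12\Big(1+\frac{1+\varepsilon}k\Big)+\frac37(1+\varepsilon)\le1.
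\end{align}

Let $v\in\Xd$, and let $p\in\overline Y$ be a closed point of its center. After a linear change of the $y_i$, we may assume that $y_1,\dots,y_8$ vanish at $p$. We choose local coordinates at $p$ as follows.

If $p\in\overline Q$, make a linear change of the $x_i$ so that $x_1,\dots,x_{n-1}$ vanish at $p$. Use the coordinates $(z,x_1,\dots,x_{n-1},y_1,\dots,y_8)$.

If $p\notin\overline Q$, subtract multiples of $z$ from the $x_i$ so that they all vanish at $p$. Modify $f$ by a multiple of $z$ so that it is again bilinear in $(x,y)$. This leaves the ideal $(z,f)$ unchanged, so \eqref{eigen} remains valid. Use the coordinates $(x_1,\dots,x_n,y_1,\dots,y_8)$.

Let $\nu$ be the valuation of the coordinate flag. The elements $z^jf^{(k-j)_+}x^\alpha y^\beta$ of $V_\eta$ have distinct values under $\nu$. Indeed, $j$ is determined by the first entry in the first case, and by the sum of the $x$-entries in the second. The entries of $\nu(f)$ are at most $1$. On each $P_{\eta,j}$, the mean exponent of each variable is at most $\max\{ak/n,2k/9\}=2k/9$.

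Choose a basis of each $V_\eta$ adapted to both $v$ and $\nu$. Let $\overline\Delta$ be the sum of the divisors of all these elements on $\overline Y$, divided by $kN_k$. Then
\begin{align*}
\nu_i(\overline\Delta)\le c_k+\frac29<\frac37,
\end{align*}
except that $\nu_1(\overline\Delta)=S_k(v_0)$ when $p\in\overline Q$. We claim that the pair
\begin{align}\label{pair}
\big(\overline Y,\ \Theta+(1+\varepsilon)(\overline\Delta+\Theta/k)\big)
\end{align}
is lc near $p$.

If $p\notin\overline Q$, then $(\overline Y,\frac73\overline\Delta)$ is lc near $p$ by Lemma \ref{flag}. The pair $(\overline Y,2\Theta)$ is lc as well. The claim follows from \eqref{eps} by convexity.

If $p\in\overline Q$, write $\overline\Delta=S_k(v_0)\overline Q+\Delta'$. Since $\overline Q+2\Theta$ has simple normal crossings, the same argument applies to the restrictions of $\Delta'$ and $\Theta$ to $\overline Q$. Inversion of adjunction and the first inequality in \eqref{eps} then prove the claim.

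Multiplying the chosen bases by the $\vartheta_\eta$ gives a basis of eigenvectors of $R_k$. Let $\Delta$ be its basis divisor on $Y$. Each $\dv\vartheta_\eta$ is at most the pullback of $\Theta$, so $\Delta$ is at most the pullback of $\overline\Delta+\Theta/k$. By the claim, $A_Y(v)\ge(1+\varepsilon)v(\Delta)$. Since
\[
A(v)=A_Y(v)-v(E),\qquad S_k^G(v)=v(\Delta)-v(E),
\]
we obtain $A(v)\ge(1+\varepsilon)S_k^G(v)$. By Lemma \ref{equiv}, $X$ admits an anti-canonically $k$-balanced metric. This holds for all large $k$, so $X$ is asymptotically F-polystable by \cite[Theorem 1.2]{ST19}.

Finally, $v_0$ is given by a prime divisor on a Fano manifold, so its Rees algebra is finitely generated \cite{BCHM10}. It defines a normal test configuration with $DF=A(v_0)-S(v_0)=0$ \cite{Fuj19}. If $X$ had a K\"ahler-Einstein metric, this configuration would be a product by \cite{B16}. Theorem \ref{special} would then give $A(v_0)=S_k(v_0)$ for large $k$, contrary to Lemma \ref{sign}.
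\end{proof}

\end{document}
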